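\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\title{$P-V$ Criticality and the Exact Phase Diagram of Charged, Rotating and Accelerating AdS Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the phase diagram of slowly accelerating AdS black holes in the extended phase space, for arbitrary fixed electric charge $Q$, angular momentum $J$ and string tensions $\mu_\pm$. We first reduce the slow acceleration condition to a lower bound on the enthalpy. For $(Q,J)\neq(0,0)$ we then prove that there is exactly one critical point and that it always obeys this bound. The ratio $P_cv_c/T_c$ is at least $3/8$, with equality only in the absence of rotation and acceleration, while $(P_cv_c/T_c)^2+3P_c/(4\pi T_c^2)=9/16$ holds universally. We obtain the small/large black hole coexistence curve in closed form and establish the sequence of phases at each pressure. The curve turns back, producing a reentrant transition, if and only if an explicit algebraic inequality holds. The turn is then unique and lies at the temperature $T_r^2=2(\mu_--\mu_+)^2/[\pi^2(Q^2+\sqrt{Q^4+4J^2})]$.
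\end{abstract}

\tableofcontents

\section{Introduction}

Black holes in AdS space can be in stable equilibrium with a heat bath, and since the work of Hawking and Page \cite{HP} their phase transitions have been studied in great detail. At fixed charge or angular momentum there is a first order transition between small and large black holes, which ends at a critical point \cite{Chamblin,Caldarelli}. In the extended phase space one regards
\begin{equation*}
P=-\frac{\Lambda}{8\pi}=\frac{3}{8\pi\ell^2}
\end{equation*}
as a pressure and the mass as an enthalpy \cite{Kastor}. The Reissner--Nordstr\"om--AdS black hole then behaves like a van der Waals fluid, down to the value $P_cv_c/T_c=3/8$ \cite{KM}. Its coexistence curve is known exactly \cite{SS}. The critical point of Kerr--AdS was found analytically in Ref.~\cite{WCL}, and that of Kerr--Newman--AdS numerically in Ref.~\cite{CWL}. Recently Lee, Lee and Thakur \cite{LLT} solved the coexistence conditions of Kerr--Newman--AdS algebraically, using the common tangent to the enthalpy.

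A black hole pulled by cosmic strings also has a single temperature if its acceleration $A$ is slow enough that no acceleration horizon forms \cite{Podolsky,AGK1}. Liu and Meng \cite{LM} studied the $P-V$ criticality of the charged solution under the assumption that $Ar_+$ is constant, where $r_+$ is the horizon radius. For $v=2r_+$ their ratio is $9(1-A^2r_+^2)/[8(3-A^2r_+^2)]$. That assumption lets the string tension change along an isotherm. It was understood afterwards that the tensions are thermodynamic variables \cite{AGK2} and that the mass needs a different normalization \cite{Anabalon1,Anabalon2}. Gregory and Scoins \cite{GS} wrote the corrected mass in terms of the charges and found mean field critical exponents.

At fixed tension the phase structure is richer. For $J=0$, Abbasvandi \textit{et al.} \cite{Snap} found that the swallowtail ``snaps'' at a pressure $P_t$, and they observed a reentrant transition numerically. For $Q=0$, Ref.~\cite{Split} found that $P_t$ splits into four pressures, two of which were located numerically. The case with both charge and rotation was left open there. The strongest exact result known to us is due to Li \cite{Li}. For $J=0$ and a single string of tension $\mu$, Li proved that the coexistence curve has a physical turning point precisely for $0<\mu<0.2026\ldots$, at $T=\mu/(\pi|Q|)$.

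In this paper we solve the problem for arbitrary $Q$, $J$ and both tensions. We use the mass formula of Ref.~\cite{GS} and the common tangent method employed in Ref.~\cite{LLT}, and we claim no novelty for the coexistence formulae at zero acceleration. The new results concern the accelerating family. They are the criterion (\ref{adm}) for slow acceleration, the critical point (\ref{kappa})--(\ref{universal}), the coexistence curve (\ref{curve}), the ordering (\ref{order}) of the transition pressures with the resulting phase sequences, and the reentrance conditions (\ref{Tr}) and (\ref{criterion}). These contain Li's turning point as the case $J=0$, and they prove the fine splitting seen in Ref.~\cite{Split}.

Section 2 reviews the thermodynamics and determines which states are slowly accelerating. Section 3 begins with the critical point. We then study the Gibbs free energy for $Q=J=0$ in section 3.1 and for $(Q,J)\ne(0,0)$ in section 3.2, impose slow acceleration in section 3.3, and treat reentrance in section 3.4. Section 4 contains our conclusions.

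\section{Thermodynamics of charged rotating accelerating black holes}

We take the solution and its thermodynamics from Refs.~\cite{Anabalon2,GS}. The metric is
\begin{equation}
\begin{split}
ds^2=\frac1{H^2}\Big\{&-\frac f\Sigma\Big[\frac{dt}\alpha-a\sin^2\theta\frac{d\phi}K\Big]^2+\frac\Sigma f dr^2+\frac{\Sigma r^2}h d\theta^2\\
&+\frac{h\sin^2\theta}{\Sigma r^2}\Big[\frac{a\,dt}\alpha-(r^2+a^2)\frac{d\phi}K\Big]^2\Big\},
\end{split}
\end{equation}
where $H=1+Ar\cos\theta$, $\Sigma=1+a^2\cos^2\theta/r^2$ and
\begin{equation}
\begin{gathered}
f=(1-A^2r^2)\Big(1-\frac{2m}r+\frac{a^2+e^2}{r^2}\Big)+\frac{r^2+a^2}{\ell^2},\\
h=1+2mA\cos\theta+(\Xi-1)\cos^2\theta,\\
\Xi=1-\frac{a^2}{\ell^2}+A^2(a^2+e^2),\qquad
\alpha=\frac{\sqrt{(\Xi+a^2/\ell^2)(1-A^2\ell^2\Xi)}}{1+a^2A^2}.
\end{gathered}
\end{equation}
The thermodynamic quantities
\begin{equation}
\begin{gathered}
M=\frac{m\alpha(1+a^2A^2)}{K\Xi},\qquad S=\frac{\pi(r_+^2+a^2)}{K(1-A^2r_+^2)},\qquad T=\frac{r_+^2f'(r_+)}{4\pi\alpha(r_+^2+a^2)},\\
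Q=\frac eK,\qquad J=\frac{ma}{K^2},\qquad \mu_\pm=\frac14\Big(1-\frac{\Xi\pm2mA}K\Big)
\end{gathered}
\end{equation}
obey the first law
\begin{equation}
dM=TdS+VdP+\Phi dQ+\Omega dJ+\lambda_+d\mu_++\lambda_-d\mu_-.
\end{equation}
Throughout, $Q$, $J$ and $0\le\mu_+\le\mu_-<1/4$ are held fixed. Following Ref.~\cite{GS} we write
\begin{equation}
\Delta=1-2(\mu_++\mu_-)=\frac\Xi K,\qquad C=\frac{\mu_--\mu_+}\Delta=\frac{mA}\Xi,\qquad 0\le C<\frac12 .
\end{equation}

Except in section 3.1 we assume $Z\equiv\sqrt{Q^4+4J^2}>0$. The ensemble is described by the constants
\begin{equation}
k=4C^2\in[0,1),\qquad \eta=\frac{Q^2}Z\in[0,1],\qquad \beta=1-\eta^2 .
\end{equation}
The reduced pressure, entropy, mass, temperature and Gibbs free energy $G=M-TS$ are
\begin{equation}
p=\frac{8\pi PZ}{3\Delta^2},\quad x=\frac{8PS}{3\Delta},\quad y=\frac{2M}{\Delta\ell},\quad \tau=2\pi\ell T,\quad g=\frac{2G}{\Delta\ell}=y-\tau x .
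\end{equation}
The mass formula of Ref.~\cite{GS} and the first law become $y^2=W(x)$ and $\tau=dy/dx$, where
\begin{equation}\label{W}
\begin{split}
W(x)&=\frac{(x^2+x+\eta p)^2+(1+x)(\beta p^2-kx)}x\\
&=x^3+2x^2+(1-k+2\eta p)x+(2\eta p+\beta p^2-k)+\frac{p^2}x .
\end{split}
\end{equation}
Note that $W$ is strictly convex for $x>0$, nonpositive for $-1\le x<0$, and strictly concave for $x\le-1$.

Not every $x>0$ represents a slowly accelerating black hole. As in Refs.~\cite{Snap,Split}, we call a solution with $m>0$ \emph{admissible} if
\begin{itemize}
\item $h>0$ for all $\theta$, and $\alpha^2>0$;
\item $f$ has zeros in $0<r<1/A$, and the largest of them, $r_+$, is simple;
\item no horizon meets the conformal boundary $H=0$, that is, $f/r^2$ has no zero with $|Ar|\ge1$, including $r=\infty$.
\end{itemize}
We now show that \emph{$x>0$ is the reduced entropy of an admissible black hole if and only if}
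\begin{equation}\label{adm}
W'(x)>0\qquad\text{and}\qquad W(x)>W_*\equiv\max\Big\{0,\ \max_{x'\le-1}W(x')\Big\}.
\end{equation}

Set $\ell=1$. Positivity of $h$ at the poles gives $\Xi>0$. With $n=m^2/\Xi^3$ and $j=|J|/\Delta^2$, so that $4j^2=\beta p^2$, the definitions above read
\begin{equation}\label{inv}
\begin{gathered}
a^2=\frac{\Xi j^2}n,\qquad A^2=\frac{C^2}{n\Xi},\qquad e^2=\eta p\,\Xi^2,\\
y^2=\frac{4(n+j^2)(n-C^2)}n,\qquad \Xi=\frac{n^2+C^2j^2}{n(n+j^2-C^2\eta p)} .
\end{gathered}
\end{equation}
In particular $\alpha^2>0$ is equivalent to $n>C^2$ and to $y^2>0$. Define
\begin{equation}
X(r)=\frac{r^2+a^2}{\Xi(1-A^2r^2)},
\end{equation}
so that $x=X(r_+)$. The relations $(1-A^2r^2)(1+A^2\Xi X)=1+a^2A^2$ and $r^2(1+A^2\Xi X)=\Xi X-a^2$ give
\begin{equation}
r^2f(r)=\frac{(1-A^2r^2)^2}{1+a^2A^2}\Big[\Xi^2(X^2+X+\eta p)-2mr(1+A^2\Xi X)\Big].
\end{equation}
Multiplying by the same expression at $-r$, we obtain
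\begin{equation}\label{norm}
\frac{f(r)f(-r)}{r^4}=\frac{\Xi^4(r^{-2}-A^2)^4}{(1+a^2A^2)^2}\,\mathcal P(X),
\end{equation}
where
\begin{equation}\label{calP}
\mathcal P(X)=(X^2+X+\eta p)^2-4\Big(X-\frac{j^2}n\Big)(n+C^2X)=X\,[W(X)-y^2].
\end{equation}

By the first form in Eq.~(\ref{calP}), every real zero of $\mathcal P$ has $X>j^2/n$ or $X\le-n/C^2$. These two ranges are exactly the images of $0<r<1/A$ and $1/A<r\le\infty$, the second being empty if $A=0$. On the first range $f(-r)>0$, and also $f(\pm1/A)>0$. Hence the positive zeros of $\mathcal P$ are the black hole horizons, and its negative zeros are the horizons that reach the boundary. By convexity, $x$ is the largest positive zero and is simple exactly when $W'(x)>0$. Given $y^2>0$, there is no negative zero exactly when $y^2>W_*$. This proves that (\ref{adm}) is necessary.

Conversely, suppose that (\ref{adm}) holds and put $y^2=W(x)$. The fourth relation in (\ref{inv}) has a unique solution $n>C^2$; for $C=0$ this uses $W(x)>4j^2$. From $\mathcal P(x)=0$ we get
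\[
x^2+2\eta px<(x^2+x+\eta p)^2\le4nx+x^2,
\]
so $n>\eta p/2\ge2C^2\eta p$. Together with $n>C^2$, the last relation in (\ref{inv}) then gives $0<\Xi<2$. The remaining relations and $K=\Xi/\Delta$ fix the metric parameters. The function $h=\sin^2\theta+\Xi\cos\theta(\cos\theta+2C)$ is affine in $\Xi$, nonnegative at $\Xi=0$ and positive at $\Xi=2$, so it is positive. The conditions on $f$ follow from Eq.~(\ref{norm}) as before. This proves (\ref{adm}).

The admissible states therefore form a half-line $x>x_b$. We shall need two further properties. First,
\begin{equation}\label{Wp}
\partial_pW=2\beta p+2\eta(1+x)+\frac{2p}x
\end{equation}
exceeds $2\beta p$ for $x>0$ and is smaller than $2\beta p$ for $x\le-1$. Hence \emph{$W(x)-W_*$ is strictly increasing in $p$ at fixed $x>0$}. Second,
\begin{equation}
W(x)=\beta p^2+\frac{(x^2+x-p)^2}x+2(1+\eta)(p-p_{nbh})(1+x),\qquad p_{nbh}=\frac k{2(1+\eta)} .
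\end{equation}
For $p\ge p_{nbh}$ this gives $\min_{x>0}W\ge\beta p^2\ge W_*$, so every $x>0$ with $W'>0$ is admissible. For $p<p_{nbh}$, evaluation at the two roots of $x^2+x=p$ gives $\min_{x>0}W<\beta p^2<W_*$. The extremal limit is then cut off, and no admissible black hole exists at low temperature. The threshold is
\begin{equation}\label{Pnbh}
P_{nbh}=\frac{3(\mu_--\mu_+)^2}{4\pi\big(Q^2+\sqrt{Q^4+4J^2}\big)},
\end{equation}
which reduces to the values found in Refs.~\cite{Snap,Split} for $J=0$ and for $Q=0$.

Finally, $\min_{x>0}W$ increases with $p$. For $k>0$ it is negative at small $p$ and equals $\beta p_{nbh}^2$ at $p_{nbh}$. It thus vanishes at a unique $p_t\le p_{nbh}$, with equality only for $J=0$. This is the snapping pressure of Refs.~\cite{Snap,GS}. For $k=0$ we set $p_t=0$.

\section{\texorpdfstring{$P-V$}{P-V} criticality and phase transition}

We first consider all $x>0$ with $W>0$ and $W'>0$, and impose the bound $W>W_*$ afterwards. These states form a half-line $x>x_e$, on which
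\begin{equation}\label{D}
\frac{d\tau}{dx}=\frac D{4W^{3/2}},\qquad D=2WW''-W'^2,\qquad D'=12W\Big(1-\frac{p^2}{x^4}\Big).
\end{equation}
So $D$ decreases for $x<\sqrt p$ and increases to $+\infty$ for $x>\sqrt p$. Also $W'(\sqrt p)=2(1+\eta)p+4\sqrt p+1-k>0$. There are two cases.
\begin{itemize}
\item If $p>p_t$, then $x_e<\sqrt p$ is the minimum of $W$, and $\tau(x_e)=0$, $D(x_e)>0$. The temperature increases monotonically if $D(\sqrt p)\ge0$. Otherwise it has exactly one maximum and one minimum, at $x_-<\sqrt p<x_+$.
\item If $p\le p_t$, then $x_e$ is the largest zero of $W$. Here $D(x_e)=-W'(x_e)^2\le0$, with equality possible only if $x_e<\sqrt p$. The temperature decreases to a single minimum and then increases.
\end{itemize}

A critical point is defined by $\partial_ST=\partial_S^2T=0$ at fixed $P$. This is equivalent to $\partial_VP=\partial_V^2P=0$ at fixed $T$ whenever $(\partial V/\partial S)_P=(\partial T/\partial P)_S\ne0$. The one exceptional case is identified in section 3.4.

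Two states $x_1<x_2$ have the same $T$ and $G$ exactly when the curve $y=\sqrt W$ has the same tangent $y=\tau x+g$ at both. A critical point is a point of fourfold contact, $x_1=x_2$. Since $xW-x(\tau x+g)^2$ is a monic quartic, both situations are equivalent to
\begin{equation}\label{square}
xW(x)-x(\tau x+g)^2=(x-x_1)^2(x-x_2)^2,\qquad \tau>0,\quad \tau x_1+g>0 .
\end{equation}
The quartics agree if and only if their coefficients of $x^0$, $x^3$, $x^2$ and their values at $x=-1$ agree. With $u\equiv\tau^2/2$, these four conditions are
\begin{gather}
x_1x_2=p,\qquad x_1+x_2=u-1,\label{sumprod}\\
2\tau g=u(2-u)-k-2(1-\eta)p,\qquad (\tau-g)^2=\rho^2,\label{taug}
\end{gather}
where $\rho=\sqrt{(u+p)^2-\eta^2p^2}$. Because $2\tau g\le1$ and $\tau^2>2$, we must have $g=\tau-\rho$. One equation remains:
\begin{equation}\label{master}
k=\Gamma(u,p)\equiv2\tau\rho-u^2-2u-2(1-\eta)p,\qquad \tau=\sqrt{2u}.
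\end{equation}
Write $y_i=\tau x_i+g=\tau(1+x_i)-\rho$. The partial derivatives of $\Gamma$ are
\begin{equation}\label{derivs}
\begin{aligned}
\Gamma_u&=\frac{2\rho}\tau+\frac{2\tau(u+p)}\rho-2(u+1)=\frac{2y_1y_2}{\tau\rho},\\
\Gamma_p&=\frac{2\tau(u+\beta p)}\rho-2(1-\eta)>0 .
\end{aligned}
\end{equation}
The inequality follows from $(u+\beta p)^2=\beta\rho^2+\eta^2u^2$, $\sqrt\beta\ge1-\eta$ and $\tau>1$.

At a critical point $x_1=x_2=x$, so $p=x^2$ and $u=1+2x$. Eq.~(\ref{master}) becomes $k=\kappa(x,\eta)$, with
\begin{equation}\label{kappa}
\kappa(x,\eta)=2\sqrt{2+4x}\,\sqrt{(1+x)^4-\eta^2x^4}-(1+2x)(3+2x)-2(1-\eta)x^2 .
\end{equation}
Here $y_1=y_2$, so Eq.~(\ref{derivs}) gives $\partial_x\kappa=2\Gamma_u+2x\Gamma_p>0$ for all $x>0$. For $x\le1$ we also have $\partial_\eta\kappa=2p(1-\tau\eta p/\rho)>0$, because $\rho^2\ge u(u+2p)>\tau^2p^2$. Moreover
\[
\kappa\big(\tfrac16,1\big)=0,\qquad \kappa\big(\tfrac23,0\big)=\tfrac{50}9\sqrt{\tfrac{14}3}-11>1 .
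\]
Thus $\kappa(x,\eta)=k$ has exactly one positive root $x_c$. It increases with $k$, decreases with $\eta$, and satisfies $1/6\le x_c<2/3$. In this range $y_1\ge(1+x_c)(\tau-1-x_c)>0$, as (\ref{square}) requires. Eq.~(\ref{square}) also shows that $W>0$ for all $x>0$, so $p_c>p_t$. Hence \emph{there is exactly one critical point}, at
\begin{equation}\label{crit}
P_c=\frac{3\Delta^2x_c^2}{8\pi Z},\qquad T_c=\frac{\Delta\,x_c\sqrt{2+4x_c}}{2\pi\sqrt Z},\qquad S_c=\frac{\pi Z}{\Delta\,x_c}.
\end{equation}

We define the specific volume by $v=2\sqrt{S/(\pi\Delta)}$, which equals $2r_+$ when $A=a=0$. Then
\begin{equation}\label{ratio}
\frac{P_cv_c}{T_c}=\frac32\sqrt{\frac{x_c}{2+4x_c}},\qquad \frac38\le\frac{P_cv_c}{T_c}<\frac3{2\sqrt7}.
\end{equation}
The ratio increases strictly with $C$ and with $|J|/Q^2$, and it equals $3/8$ only for $J=C=0$. It is therefore not universal. Eliminating $x_c$, however, gives a relation independent of $Q$, $J$ and $\mu_\pm$:
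\begin{equation}\label{universal}
\Big(\frac{P_cv_c}{T_c}\Big)^2+\frac{3P_c}{4\pi T_c^2}=\frac9{16}.
\end{equation}

It remains to check that the critical black hole is slowly accelerating. For $w>0$ and $x=x_c$, Eqs.~(\ref{square}) and (\ref{taug}) give
\begin{equation}\label{critadm}
W(x)-W(-w)=\frac{w+x}w\Big[w\Big(w-1-\frac x2\Big)^2-\delta w+x^3\Big],
\end{equation}
where $\delta=k-2\eta x^2-x-3x^2/4$. Inserting $\sqrt{2+4x}\le x+3/2$ and $\rho\le(1+x)^2$ in Eq.~(\ref{kappa}), we find $k-2\eta x^2\le x^2+2x^3$. Since $x<2/3$,
\[
\delta\le2x^3+\frac{x^2}4-x<\frac{x^3}2 .
\]
The bracket in Eq.~(\ref{critadm}) is positive for $w\le2$ because $\delta w<x^3$. It is positive for $w>2$ because $(w-1-x/2)^2>4/9>\delta$. So $W(x_c)>W_*$, and \emph{the critical point is always admissible}.

\subsection{Gibbs free energy in the case \texorpdfstring{$Q=J=0$}{Q=J=0}}

For two states $x'<x''$ with the same pressure and the same temperature $\tau_0$,
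\begin{equation}\label{area}
g(x'')-g(x')=\int_{x'}^{x''}[\tau(x)-\tau_0]\,dx .
\end{equation}
This holds for all $Q$ and $J$. It shows that a state with negative specific heat has a higher free energy than the stable states next to it.

For $Q=J=0$ we put $p=0$ in Eq.~(\ref{W}), so that $W=(1+x)(x^2+x-k)$. The largest zero of $W$ is simple, hence $D<0$ there, and $D'=12W>0$ beyond it. The temperature has a single nondegenerate minimum and there is only one stable branch. Thus no critical point and no transition between black holes occurs at fixed tensions, in agreement with the conclusion of Ref.~\cite{LM} for this case.

\subsection{Gibbs free energy in the case \texorpdfstring{$(Q,J)\neq(0,0)$}{(Q,J) nonzero}}

For $p>p_t$ the quantity $D(\sqrt p)$ vanishes only at $p_c=x_c^2$. It is negative as $p\to p_t$. For $k>0$ this follows from the second case below Eq.~(\ref{D}), and for $k=0$ it tends to $-1$. It is positive for large $p$, since at $x=\sqrt p$ we then have $W\ge2(1+\eta)x^3$, $W''=8x+4$ and $W'=2(1+\eta)x^2+O(x)$.

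The isobars are therefore monotonic for $p\ge p_c$. For $p_t<p<p_c$ they consist of a small, an intermediate and a large branch, separated by $x_\mp$. There are never more than two stable branches, so triple points are impossible.

Let $p_t<p<p_c$ and $\tau_\pm=\tau(x_\pm)$. By Eq.~(\ref{area}), the free energy of the large branch minus that of the small branch is positive at $\tau_+$ and negative at $\tau_-$. It is strictly decreasing in between, because $dg/d\tau=-x$ on each branch. So there is exactly one coexisting pair, $x_1<x_-<x_+<x_2$. It has $y_1,y_2>0$, and Eqs.~(\ref{sumprod}) and (\ref{derivs}) give
\begin{equation}\label{mono}
\frac{du}{dp}=-\frac{\Gamma_p}{\Gamma_u}<0,\qquad \frac{dx_1}{dp}=\frac{1-x_1\,du/dp}{x_2-x_1}>0 .
\end{equation}

We can thus use $u$ as a parameter. Isolating $2\tau\rho$ in Eq.~(\ref{master}) and squaring gives, with $b=u^2+2u+k$ and $\epsilon=1-\eta$,
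\[
4(2\beta u-\epsilon^2)p^2+4(4u^2-\epsilon b)p=b^2-8u^3 .
\]
The leading coefficient is nonnegative, and so is $b^2-8u^3=[u(2-u)-k]^2+8ku$. Selecting the positive root, we obtain the coexistence curve
\begin{equation}\label{curve}
\begin{gathered}
P=\frac{3\Delta^2}{8\pi Z}\,p(u),\qquad T=\frac\Delta{2\pi}\sqrt{\frac{2u\,p(u)}Z},\\
p(u)=\frac{b^2-8u^3}{8u^2-2\epsilon b+\sqrt{8u\,[\beta b^2-4\epsilon ub+4\epsilon^2u^2+8\eta^2u^3]}},
\end{gathered}
\end{equation}
where $u$ increases from $u_c=1+2x_c$. In the two limiting cases,
\begin{equation}
p\big|_{J=0}=\frac k4+\frac1{16}\Big(2-u+\frac ku\Big)^2,\qquad p\big|_{Q=0}=\frac{4k+\tau^2(\tau-2)^2}{8(\tau-1)} .
\end{equation}
For $k=0$ the first of these is the curve of Ref.~\cite{SS}. By Eq.~(\ref{sumprod}), the coexisting entropies satisfy
\begin{equation}\label{entropies}
S_1S_2=\frac{3\pi}{8P}\sqrt{Q^4+4J^2},\qquad S_1+S_2=\frac{3\Delta}{8P}\Big(\frac{3\pi T^2}{4P}-1\Big).
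\end{equation}
At a given pressure their product does not depend on the strings at all.

We also need the behaviour as $p\to p_t$. From $y_1>0$ and Eq.~(\ref{taug}) we have $u<2+4x_1<2+4\sqrt p$, so the monotonic function $u$ has a finite limit. For $k=0$, Eq.~(\ref{master}) forces $u\to2$, and the curve ends at $P=T=0$.

For $k>0$ the identity in (\ref{square}) persists at $p_t$, with $x_1<x_2$ and $0\le y_1<y_2$. There $W$ has a positive zero, and the identity shows that this zero must be $x_1$, with $y_1=0$. Hence
\begin{equation}\label{end}
W(x_1)\to0\quad\text{and}\quad\Gamma_u\to0\qquad\text{as }p\to p_t\quad(k>0).
\end{equation}
In both cases the range of $u$ in Eq.~(\ref{curve}) ends at the first zero of $dp/du$.

\subsection{Gibbs free energy near the slow acceleration bound}

We now discard the states with $x\le x_b$. For $k=0$ nothing is removed, and the small/large transition occurs for all $P<P_c$. For $k>0$ and $J=0$ we have $p_t=p_{nbh}$. The whole coexistence curve is then admissible, and only the large branch is stable for $P\le P_t$, as found in Ref.~\cite{Snap}.

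Let $k>0$ and $J\ne0$, so that $p_t<p_{nbh}$. Consider $W(x_1)-W_*$ along the coexistence curve. It is strictly increasing in $p$, by Eq.~(\ref{mono}) and the property stated below Eq.~(\ref{Wp}). It is positive at $p_c$ by Eq.~(\ref{critadm}). By Eq.~(\ref{end}) it tends to $-W_*<-\beta p_t^2$ as $p\to p_t$. It therefore has a unique zero $p_f$, and $p_f<p_{nbh}$ because nothing is removed for $p\ge p_{nbh}$. The first order line is admissible exactly for $p_f<p<p_c$.

For $p_f<p<\min(p_{nbh},p_c)$ the small branch starts at $x_b<x_1$, with a temperature $\tau_b=\tau(x_b)>0$ below the coexistence temperature. Whether the large branch extends to lower temperatures is decided by the sign of
\[
\Psi(p)=\tau_b-\tau_+ .
\]
As $p\to p_f$, $\tau_b$ tends to the coexistence temperature, so $\Psi>0$. At the upper end of the interval either $\tau_b\to0$, or $\tau_+$ tends to the critical value, which exceeds $\tau_b$. In both cases $\Psi<0$.

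To see that $\Psi$ has only one zero, note that $W_*$ is here a nondegenerate interior maximum of $W$. So $x_b$ is smooth in $p$, and $dx_b/dp<0$ by Eq.~(\ref{Wp}). Since $\tau'(x_b)>0$ and $\tau'(x_+)=0$,
\begin{equation}\label{Psi}
\frac{d\Psi}{dp}<\partial_p\tau(x_b)-\partial_p\tau(x_+).
\end{equation}
Using $\partial_p\tau=\partial_x(\partial_pW/2y)$ and Eq.~(\ref{Wp}), we find
\begin{equation}\label{taup}
-\partial_p\tau=\frac p{x^2y}+\frac{\tau p(\beta+1/x)+\eta(\tau-g)}{y^2}.
\end{equation}
At a zero of $\Psi$ the two states have the same $\tau$. The state $x_b$ has smaller $x$ and smaller $y$, and by Eq.~(\ref{area}) it also has smaller $g$.

Furthermore $\tau-g>0$ at $x_+$. Indeed $D=0$ gives $y/\tau=W'/W''$ there. Since $p<4/9$,
\[
W'<3x^2+4x+2<(1+x)(6x+4)<(1+x)W'',
\]
so $y<\tau(1+x)$, which is the claim. Every term of Eq.~(\ref{taup}) is thus at least as large at $x_b$ as at $x_+$. Hence $d\Psi/dp<0$ at each zero, and there is exactly one zero $p_0$.

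We have shown that for $C>0$ and $J\ne0$, with any charge,
\begin{equation}\label{order}
0<P_t<P_f<P_0<\min(P_{nbh},P_c).
\end{equation}
Since the admissible states form a half-line, a large black hole is admissible whenever a smaller one is. Together with Eq.~(\ref{area}), this determines the global minimum of $G$. As the temperature rises at fixed pressure, the phases are as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Pressure & Phases\\
\hline
$P>P_c$ & a single phase\\
$P_0<P<P_c$ & small $\to$ large (first order)\\
$P_f<P<P_0$ & large $\to$ small (zeroth order) $\to$ large (first order)\\
$P\le P_f$ & large only\\
\hline
\end{tabular}
\end{center}
For $P<P_{nbh}$ each sequence is preceded by a range of temperatures with no admissible black hole. The zeroth order transition occurs at $\tau_b$, where the small branch appears with a strictly lower free energy than the large one.

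This proves the fine splitting observed in Ref.~\cite{Split} for $Q=0$, whose notation we have kept, and extends it to all charges. The temperature driven reentrant transition in the third row occurs if and only if the black hole both rotates and accelerates.

\subsection{Pressure driven reentrant phase transition}

The first order line itself may turn back in the $P-T$ plane. Since $\rho^2=[u+(1+\eta)p][u+(1-\eta)p]$, we can complete a square in Eq.~(\ref{master}):
\begin{equation}\label{R}
\Gamma=(1+\eta)up-R^2,\qquad R=\sqrt{u^2+(1+\eta)up}-\sqrt{2u+2(1-\eta)p}.
\end{equation}
By Eq.~(\ref{curve}), $T^2=\Delta^2up/(2\pi^2Z)$. Along the whole coexistence curve, therefore,
\begin{equation}\label{Tr}
T^2=T_r^2+\frac{\Delta^2R^2}{2\pi^2(Q^2+Z)},\qquad
T_r=\frac{\mu_--\mu_+}\pi\sqrt{\frac2{Q^2+\sqrt{Q^4+4J^2}}}.
\end{equation}
No first order transition can take place below $T_r$. Comparison with Eq.~(\ref{Pnbh}) gives the simple relation $T_r^2=8P_{nbh}/(3\pi)$.

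To find the slope of the curve, let $\mathcal L=u\partial_u-p\partial_p$, which annihilates $up$. Eqs.~(\ref{mono}) and (\ref{R}) give
\begin{equation}\label{slope}
\frac{d(up)}{dp}=\frac{\mathcal L\Gamma}{\Gamma_u}=-\frac{2R\,\mathcal LR}{\Gamma_u}.
\end{equation}
Since $p<4/9$ and $u>1$,
\[
\mathcal LR=\frac{u^2}{\sqrt{u^2+(1+\eta)up}}-\frac{u-(1-\eta)p}{\sqrt{2u+2(1-\eta)p}}\ge\frac u{\sqrt{1+2p/u}}-\frac u{\sqrt{2u}}>0 .
\]
So $dT/dP$ has the sign of $-R$.

At a zero of $R$ we have $u\,dp/du=-p$, and hence $u\,dR/du=\mathcal LR>0$ along the curve. Thus $R$ has at most one zero, and that zero is a nondegenerate minimum of $T$. For $k>0$, Eq.~(\ref{end}) gives $\mathcal L\Gamma\to-p\Gamma_p<0$ as $p\to p_t$, so $R>0$ near that end. Consequently, for $k>0$ the curve turns if and only if $R<0$ at the critical point. For $k=0$ it never turns, because $R^2=(1+\eta)up>0$.

The sign of $R$ is that of
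\begin{equation}\label{Theta}
\Theta=(u-2)(u+p)+\eta p(u+2).
\end{equation}
At the critical point $p=(u-1)^2/4$, so $\Theta<0$ there if and only if
\begin{equation}\label{etau}
\eta<\frac{(2-u_c)(u_c+1)^2}{(u_c+2)(u_c-1)^2}.
\end{equation}
The right-hand side decreases strictly on $1<u_c\le2$. It equals $1$ at $u_c=\sqrt3$, vanishes at $u_c=2$, and is negative beyond. Equality thus holds at a unique $u_*(\eta)\in[\sqrt3,2]$.

Because $u_c$ increases with $k$, the inequality (\ref{etau}) is equivalent to $k<k_*(\eta)$, where $k_*$ is the value of $k$ for which $u_c=u_*$. At that point $R=0$, so
\[
k_*=\frac{(1+\eta)u_*(u_*-1)^2}4=\frac{u_*}{u_*+2},\qquad \eta=\frac{(1-2k_*)(1+k_*)^2}{(1-3k_*)^2}.
\]
As $\eta$ goes from $1$ to $0$, $k_*$ increases from $2\sqrt3-3$ to $1/2$. Note also that
\[
(1-2k)(1+k)^2-(1-3k)^2=2k(3-6k-k^2)
\]
is positive for $0<k<2\sqrt3-3$. The condition $0<k<k_*$ is therefore the same as $k>0$ together with $\eta(1-3k)^2<(1-2k)(1+k)^2$. In terms of the charges, \emph{the coexistence curve turns if and only if}
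\begin{equation}\label{criterion}
C>0\quad\text{and}\quad Q^2(1-12C^2)^2<\sqrt{Q^4+4J^2}\,(1-8C^2)(1+4C^2)^2 .
\end{equation}
For $k\ge k_*$ the slope $dT/dP$ is negative at all pressures below $P_c$.

At the turning point $T=T_r$ and $(1+\eta)up=k$. Substituting in $\Theta=0$, we find
\begin{equation}\label{Pr}
P_r=\frac{2P_{nbh}}{u_r},\qquad u_r^3-2u_r^2+ku_r=2k\,\frac{1-\eta}{1+\eta}.
\end{equation}
Here $u_r$ is the unique root above $4/3$, where the cubic is increasing. Eq.~(\ref{Theta}) shows that $u_r\le2$, so $P_r\ge P_{nbh}$, with equality only for $Q=0$. By section 3.3, \emph{the turning point is always an interior point of the admissible first order line}. An isotherm slightly above $T_r$ crosses this line twice, giving the sequence small $\to$ large $\to$ small.

For $J=0$ we get $T_r=(\mu_--\mu_+)/(\pi|Q|)$, $u_r=1+\sqrt{1-k}$ and $k_*=2\sqrt3-3$. For a single string, $C=\mu/(1-2\mu)$, and these values reproduce Li's result \cite{Li}. For $Q=0$ we get
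\begin{equation}
T_r=\frac{\mu_--\mu_+}{\pi\sqrt{|J|}},\qquad P_r=P_{nbh}=\frac{3(\mu_--\mu_+)^2}{8\pi|J|},\qquad 0<C^2<\frac18 .
\end{equation}
In Ref.~\cite{Split} this turn was seen only in a narrow range near $\mu=0.19$. It is in fact present for all $0<\mu<(\sqrt2-1)/2\approx0.2071$. More generally, with a single string the line turns for every $(Q,J)\neq(0,0)$ if $0<\mu<0.2026\ldots$, and for none if $\mu\ge(\sqrt2-1)/2$.

Finally, the Clapeyron relation $dT/dP=(V_2-V_1)/(S_2-S_1)$ shows that $(\partial V/\partial S)_P$ vanishes at the critical point exactly when $k=k_*$. This is the exceptional case mentioned earlier. By Eq.~(\ref{mono}), $(x_2-x_1)^2=(u-1)^2-4p$ always vanishes linearly in $P_c-P$. For $k\ne k_*$ the entropy jump therefore scales as $|T-T_c|^{1/2}$, in agreement with Ref.~\cite{GS}. For $k=k_*$, Eq.~(\ref{Tr}) gives $T-T_c\propto(P_c-P)^2$, and the jump scales as $|T-T_c|^{1/4}$.

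\section{Conclusions and Discussions}

We have obtained the phase diagram of the charged, rotating and slowly accelerating AdS black hole at fixed $Q$, $J$ and string tensions. The whole analysis rests on the function $W$ of Eq.~(\ref{W}). Its values at positive argument give the enthalpy, and its values at negative argument decide whether an acceleration horizon is present.

For $(Q,J)\neq(0,0)$ there is exactly one critical point, and it is always slowly accelerating. No relation between $A$ and $r_+$ needs to be imposed. At fixed tensions, both acceleration and rotation raise $P_cv_c/T_c$ above the van der Waals value, and the universal quantity is the combination (\ref{universal}). The first order line is given by Eq.~(\ref{curve}) and never lies below the temperature $T_r$ of Eq.~(\ref{Tr}). It turns at that temperature exactly when (\ref{criterion}) holds. A second, temperature driven reentrant transition occurs exactly when rotation and acceleration are both present.

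These results have the same scope as the earlier work on which they build. We have used the mass and the normalization of time of Ref.~\cite{Anabalon2}; open questions about the action of accelerating black holes are discussed in Ref.~\cite{Hale}. We have compared free energies only within this family of solutions, so an unknown phase with the same charges and tensions could alter the diagram, particularly in the region without black holes. The pressures $P_f$ and $P_0$ are characterized as unique roots of explicit equations, and we have not found closed expressions for them. The criterion (\ref{adm}) does not depend on the ensemble, and it should also be useful at fixed electric potential or angular velocity.

\end{document}
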